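\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\w}{\wedge}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\DeclareMathOperator{\Span}{span}

\title{Compatible Complex Structures on Twistor Spaces\\
through Isotropic Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\it A fibre-preserving map $f$ of the twistor space of an oriented
Riemannian $4$-manifold defines an almost complex structure $\JJ_f$.
We give a short proof of Deschamps' theorem on the integrability of
these structures. Once the $(0,1)$-vectors of $\JJ_f$ are described by
two bundles of isotropic planes, the definitions of torsion and
curvature give an integrability criterion for every $f$. All five
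parts of the theorem follow from it.}

\section*{Introduction}

Let $\pi:Z\to M$ be the twistor space of an oriented Riemannian
$4$-manifold $(M,g)$, compact or not. A point $Q\in Z$ over $m$ is a
unit vector in the bundle $\bigwedge^+$ of selfdual bivectors, or
equivalently a positively oriented orthogonal complex structure on
$T_mM$. The Levi-Civita connection splits $TZ$ as $H\oplus V$, with
$H\simeq\pi^*TM$ and $V$ tangent to the fibres. The metric $\tilde g$
is the orthogonal sum of $g$ on $H$ and the round metric on $V$.

A {\it morphism} is a smooth map $f:Z\to Z$ with $\pi\circ f=\pi$. Its
almost complex structure $\JJ_f$ acts as $f(Q)$ on $H_Q$ and as the
complex structure of $\C P^1$ on $V_Q$. These are the {\it compatible}
almost complex structures on $(Z,\tilde g)$ of Deschamps \cite{Des08}.
The identity $\Id$ and the antipodal map $\sigma(Q)=-Q$ are always
available as morphisms. A section $J_M$ of $Z$ provides others. Give
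each fibre an affine coordinate $\zeta$ which is $0$ at $-J_M$ and
$\infty$ at $J_M$. We then have the constant morphism
$\infty=J_M\circ\pi$ and, for $\lambda\in\C^*$, the homothety
$\lambda\Id:\zeta\mapsto\lambda\zeta$.

Write $s$ for the scalar curvature and $A$ for the block
$\bigwedge^+\to\bigwedge^+$ of the curvature operator. It is symmetric,
and $A=W^++\frac{s}{12}\Id$, where the selfdual Weyl tensor $W^+$ is
trace-free \cite{Bes87}. The metric is {\it anti-selfdual} when $W^+=0$.
Our purpose is to prove the following theorem.

\head{Theorem 1 \cite{Des08}.} {\it On every oriented Riemannian
$4$-manifold $(M,g)$ the following hold.
\begin{enumerate}
\item[\rm A)] $\JJ_\sigma$ is not integrable.
\item[\rm B)] $\JJ_\Id$ is integrable exactly when $g$ is
anti-selfdual, that is, when $A$ is a homothety.
\item[\rm C)] For a section $J_M$ of $Z$, the structure $\JJ_\infty$ is
integrable exactly when $J_M$ is integrable and $A$ vanishes on the
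plane $J_M^\perp\subset\bigwedge^+$.
\item[\rm D)] For $(M,g,J_M)$ K\"ahler and $\lambda\notin\{0,1\}$, the
structure $\JJ_{\lambda\Id}$ is integrable exactly when $s=0$, that is,
when $A=0$.
\item[\rm E)] For $g$ anti-selfdual, $s=0$ exactly when every point has
an open neighbourhood over which $Z$ carries an integrable compatible
structure other than $\JJ_\Id$.
\end{enumerate}}

\noindent
Neighbourhoods in part E are understood to be connected. The remark in
section E shows that this is necessary.

Part A goes back to Eells and Salamon \cite{ES85}, and part B to Atiyah,
Hitchin and Singer \cite{AHS78}. Deschamps proves the theorem by
expanding the Nijenhuis tensor of $\JJ_f$ in Christoffel symbols, and
then evaluating its components in a frame for each morphism. Ali,
Davidov and Mushkarov \cite{ADM13} give invariant formulas for this
tensor. They derive them from the Levi-Civita connection of $\tilde g$
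and the covariant derivative of the fundamental form of $\JJ_f$. The
same route is taken in \cite{FGP26}.

The proof below needs none of these computations, and it never splits a
bracket into horizontal, vertical and mixed cases. At $Q\in Z$ there are
two isotropic planes, the $(0,1)$-spaces of $f(Q)$ and of $Q$. A vector
$X$ has type $(0,1)$ for $\JJ_f$ when $\pi_*X$ lies in the first and
$\nabla_X$ preserves the second. The definition of torsion tells us when
brackets inherit the first property, and the definition of curvature
tells us when they inherit the second. Curvature thus enters through a
single scalar equation. Apart from basic Riemannian geometry, we use
only the Newlander--Nirenberg theorem and, in section E, function theory
on a disc.

Several ingredients are classical. Lemma 1 is Rawnsley's description of
holomorphic maps into a twistor space \cite{Raw85} (see also
\cite[\S2.2]{AS05}). Lemma 2 extends to maps the usual argument
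characterizing Hermitian structures \cite{Sal85}. For $f=\Id$ our
curvature condition is that of O'Brian and Rawnsley \cite{OR85}. The
simplification comes from using the two planes together, for arbitrary
$f$. Our comparisons are with the preprint \cite{Des08}. We did not have
the text of its journal version \cite{Des11}; as we recall, it also
relates integrability to the holomorphy of $f$, and we claim no novelty
for that half of the criterion.

Section A contains the criterion, and each part of Theorem 1 is proved
in the section bearing its letter. Section F, which is not needed for
Theorem 1, carries the proof over to quaternionic K\"ahler manifolds.

\subsection*{Notation}

Bivectors are identified with skew endomorphisms. Tangent vectors may be
complex, and both $g$ and the metric $\langle\ ,\ \rangle$ on bivectors
are extended $\C$-bilinearly. We normalize the latter so that, for an
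oriented orthonormal basis $(\theta_1,\dots,\theta_4)$ of $T_mM$,
\[
I=\theta_1\w\theta_2+\theta_3\w\theta_4,\quad
J=\theta_1\w\theta_3-\theta_2\w\theta_4,\quad
K=\theta_1\w\theta_4+\theta_2\w\theta_3
\]
is an orthonormal basis of $\bigwedge^+$. These endomorphisms satisfy
the quaternion relations. The vertical space $V_Q$ is
$Q^\perp\subset\bigwedge^+$, with complex structure $a\mapsto Qa$.

To $Q\in\pi^{-1}(m)$ we attach a plane and a line:
\[
T_Q=\ker(Q+i)=\operatorname{im}(Q-i)\subset\C\otimes T_mM,
\qquad L_Q=\textstyle\bigwedge^2T_Q .
\]
In a basis with $Q=I$ we have
$T_Q=\Span(\theta_1+i\theta_2,\ \theta_3+i\theta_4)$. Hence
\begin{equation}\label{lin}
T_Q^\perp=T_Q,\qquad
L_Q=\C\,(J+iK)\subset\C\otimes\textstyle\bigwedge^+ .
\end{equation}
Here $(J,K)$ may be any orthonormal pair in $\bigwedge^+$ with $JK=Q$,
because rotating the pair multiplies $J+iK$ by a scalar.

Let $\phi:N\to M$ be a smooth map, and let $\nabla$ be the pulled-back
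Levi-Civita connection on $\phi^*TM$. For vector fields $X,Y,W$ on $N$,
write $x,y,w$ for their images under $\phi_*$, which are sections of
$\C\otimes\phi^*TM$. The torsion and curvature identities read
\begin{align}
\phi_*[X,Y]&=\nabla_Xy-\nabla_Yx,\label{tor}\\
\nabla_{[X,Y]}&=[\nabla_X,\nabla_Y]-R(x,y).\label{cur}
\end{align}
The curvature operator, also written $R$, is defined so that
$\langle R(x\w y),u\w v\rangle$ is a fixed nonzero multiple of
$g(R(x,y)u,v)$.

A lift $P:N\to Z$ of $\phi$ is a complex structure on $\phi^*TM$, so it
defines bundles $T_P$ and $L_P$ over $N$. By the definition of $H$, the
vertical part of $P_*X$ is $\nabla_XP$. We say that $\nabla_X$
{\it preserves} $T_P$ if $\nabla_Xu\in T_P$ for every local section $u$
of $T_P$.

\subsection*{A) A general criterion}

Let $D_f\subset\C\otimes TZ$ be the bundle of $(0,1)$-vectors of
$\JJ_f$. By the Newlander--Nirenberg theorem \cite{NN57}, a smooth
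almost complex structure admits holomorphic coordinates if and only if
its $(0,1)$-vector fields are closed under brackets. We call a map of
almost complex manifolds holomorphic if its differential is complex
linear.

\head{Proposition 1.} {\it The structure $\JJ_f$ is integrable if and
only if both of the following hold:
\begin{enumerate}
\item[\rm (H)] the map $f:(Z,\JJ_f)\to(Z,\JJ_\Id)$ is holomorphic;
\item[\rm (V)] $\langle A\,L_{f(Q)},L_Q\rangle=0$ for every $Q\in Z$.
\end{enumerate}}

\noindent
The antipodal map reverses the orientation of each fibre, so it violates
(H). This gives the first part of Theorem 1.

\head{Theorem A.} {\it For no metric $g$ is $\JJ_\sigma$ integrable.}

\medskip
The proposition rests on two lemmas about an arbitrary lift $P:N\to Z$
of a map $\phi:N\to M$.

\head{Lemma 1.} {\it The vertical part of $P_*X$ has type $(0,1)$ if and
only if $\nabla_X$ preserves $T_P$.}

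\head{Proof.} Let $u$ be a section of $T_P$. Differentiating $(P+i)u=0$
and $(P+i)(P-i)=0$ gives
\[
(P+i)\nabla_Xu=-(\nabla_XP)u,\qquad
(\nabla_XP)(P-i)=-(P+i)\nabla_XP .
\]
By the first identity, $\nabla_X$ preserves $T_P$ exactly when
$\nabla_XP$ vanishes on $T_P=\operatorname{im}(P-i)$. By the second,
this means $(P+i)\nabla_XP=0$. \qed

\head{Lemma 2.} {\it Let $D\subset\C\otimes TN$ be a subbundle with
$\phi_*D=T_P$. Then $\phi_*[X,Y]\in T_P$ for all sections $X,Y$ of $D$
if and only if $\nabla_X$ preserves $T_P$ for all $X\in D$.}

\head{Proof.} The second condition implies the first by \eqref{tor}.
Assume the first, and put $t(X,Y,W)=g(\nabla_Xy,w)$ for sections of $D$.
Since $T_P$ is isotropic, $t$ is symmetric in $X,Y$ by \eqref{tor}, and
skew in $Y,W$ by differentiation of $g(y,w)=0$. A cyclic permutation
therefore changes the sign of $t$, and applying it three times gives
$t=0$. So $\nabla_Xy\in T_P^\perp=T_P$. Locally, every section of $T_P$
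is such a $y$. \qed

\head{Proof of Proposition 1.} Take $N=Z$ and $\phi=\pi$, with the two
lifts $Q=\Id$ and $P=f$. By the definition of $\JJ_f$, and Lemma 1 for
the lift $Q$,
\begin{equation}\label{D}
X\in D_f\iff
\pi_*X\in T_P\ \text{ and }\ \nabla_X\text{ preserves }T_Q .
\end{equation}
Horizontal lifts show that $\pi_*D_f=T_P$. For $X\in D_f$ the horizontal
part of $f_*X$ always has type $(0,1)$ for $\JJ_\Id$, since
$\pi_*f_*X=\pi_*X\in T_P$. So Lemma 1 for the lift $P$ gives
\begin{equation}\label{H}
\text{(H)}\iff\nabla_X\text{ preserves }T_P\text{ for all }X\in D_f .
\end{equation}

We now ask when the brackets $[X,Y]$ of sections of $D_f$ satisfy the
two conditions in \eqref{D}. By Lemma 2 and \eqref{H}, they all satisfy
the first exactly when (H) holds.

Both $\nabla_X$ and $\nabla_Y$ preserve $T_Q$, hence so does their
commutator. By \eqref{cur}, the bracket satisfies the second condition
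exactly when $R(x,y)T_Q\subset T_Q=T_Q^\perp$. Thus all brackets satisfy
it exactly when
\begin{equation}\label{R}
g(R(x,y)u,v)=0\qquad\text{for all }x,y\in T_P,\ u,v\in T_Q .
\end{equation}
This says $\langle R\,L_P,L_Q\rangle=0$. It is condition (V), because
both lines lie in $\C\otimes\bigwedge^+$. \qed

\subsection*{B) The case of the identity}

\head{Theorem B.} {\it $\JJ_\Id$ is integrable exactly when $A$ is a
homothety.}

\head{Proof.} Condition (H) is trivially true. By \eqref{lin}, condition
(V) says that
\[
0=\langle A(J+iK),J+iK\rangle
 =\langle AJ,J\rangle-\langle AK,K\rangle+2i\langle AJ,K\rangle
\]
for every orthonormal pair $(J,K)$ in $\bigwedge^+$. A homothety
satisfies this. Conversely, the imaginary part shows that every unit
vector $J$ is an eigenvector of $A$, so $A$ is a homothety. \qed

\subsection*{C) The case of a constant morphism}

\head{Theorem C.} {\it Let $J_M$ be a section of $Z$. Then $\JJ_\infty$
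is integrable exactly when $J_M$ is integrable and
$J_M^\perp\subset\ker A$.}

\head{Proof.} Here $T_P$ is the pullback of $T_{J_M}$. By \eqref{H},
condition (H) says that, on $M$, the operator $\nabla_x$ preserves
$T_{J_M}$ for all $x\in T_{J_M}$. By Lemma 2 with $\phi=\Id_M$ and
$D=T_{J_M}$, this is the integrability of $J_M$.

As $Q$ runs over a fibre, the lines $L_Q$ span $\C\otimes\bigwedge^+$ by
\eqref{lin}. So (V) says that $A\,L_{J_M}=0$, that is, $A(J+iK)=0$ for
an orthonormal basis $(J,K)$ of $J_M^\perp$. Since $A$ is real, this
means $AJ=AK=0$. \qed

\subsection*{D) The case of a homothety}

\head{Theorem D.} {\it Let $(M,g,J_M)$ be K\"ahler and let
$\lambda\in\C^*$. Then $f=\lambda\Id$ is an isomorphism from
$(Z,\JJ_{\lambda\Id})$ to $(Z,\JJ_\Id)$, and
\[
\JJ_{\lambda\Id}\text{ is integrable}\iff A=0\iff s=0 .
\]}

\noindent
For scalar-flat metrics, isomorphisms of this kind appear in
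\cite{FGP26}, after a computation of the Nijenhuis tensor.

\head{Proof.} Parallel transport maps fibres biholomorphically to fibres
and respects the parallel sections $\pm J_M$. It is therefore linear in
the coordinate $\zeta$, and commutes with $f$. Hence $f_*$ sends $H_Q$
to $H_{f(Q)}$, covering the identity of $T_mM$. On these two spaces
$\JJ_f$ and $\JJ_\Id$ respectively act as $f(Q)$. As $f$ is a
diffeomorphism and is holomorphic on the fibres, it is an isomorphism.
By Theorem B, $\JJ_f$ is integrable exactly when $A$ is a homothety.

The bundle $T_{J_M}$ is parallel and isotropic, so $g(R(x,y)u,v)=0$ for
all $x,y$ and all $u,v\in T_{J_M}$. Since $A$ is symmetric, this gives
$A\,L_{J_M}=0$, so $A$ vanishes on $J_M^\perp$. Its eigenvalues are then
$0$, $0$ and $\operatorname{tr}A=s/4$. Such an operator is a homothety
exactly when it is zero, that is, when $s=0$. \qed

\subsection*{E) Scalar curvature in terms of compatible complex
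structures}

Part E of Theorem 1 is contained in the next statement.

\head{Theorem E.} {\it Suppose that $g$ is anti-selfdual.
\begin{enumerate}
\item[\rm i)] If $s=0$, every point has a connected open neighbourhood
over which $\JJ_f$ is integrable for infinitely many morphisms
$f\ne\Id$.
\item[\rm ii)] If $\JJ_f$ is integrable over a connected open set
$\mathcal U$ on which $s$ is not identically zero, then $f=\Id$ over
$\mathcal U$.
\end{enumerate}}

\noindent
In i) we use the standard construction of Hermitian structures from
complex hypersurfaces of $Z$ \cite{Sal91}.

\head{Proof of i).} By Theorem B, $(Z,\JJ_\Id)$ is a complex manifold.
Near a point $z$ over the given point of $M$, choose a holomorphic
function $F$ with $dF|_{V_z}\ne0$. Then $(\pi,F)$ maps a neighbourhood
of $z$ diffeomorphically onto the product of a ball $\mathcal U$ and a
disc. In this neighbourhood each level set $F=c$ is a complex surface,
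and is the graph of a section $J_c$ of $Z$ over $\mathcal U$. By the
definition of $\JJ_\Id$, the projection $\pi$ carries the complex
structure of this surface to $J_c$, so $J_c$ is integrable. Since $A=0$,
Theorem C applies to all the morphisms $J_c\circ\pi$. They are pairwise
distinct, and differ from $\Id$ on every fibre. \qed

\head{Proof of ii).} Write $P=f(Q)$. We have
\begin{equation}\label{null}
\langle L_P,L_Q\rangle=0\iff P=Q .
\end{equation}
Indeed, both lines are isotropic, and a nondegenerate space of dimension
$3$ contains no isotropic plane. So they are orthogonal exactly when
they coincide, and $L_Q$ determines $T_Q$ and hence $Q$. Since
$A=\frac{s}{12}\Id$, condition (V) gives $P=Q$ wherever $s\ne0$.

It remains to continue this equality across the zeros of $s$, which we
do with the classical integrating factor for $\bar\partial$. Let
$\Omega\ne\emptyset$ be the interior of $\{P=Q\}$ in the connected
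complex manifold $(\pi^{-1}(\mathcal U),\JJ_f)$, and let $\mathcal B$ be
a coordinate ball meeting $\Omega$. Choose nowhere vanishing sections
$p,q$ of $L_P,L_Q$ over $\mathcal B$, and put $h=\langle p,q\rangle$. By
\eqref{D} and \eqref{H}, $\nabla_X$ preserves both line bundles when
$X\in D_f$. Hence $\bar\partial h=h\,\alpha$ for a smooth $(0,1)$-form
$\alpha$.

A complex line through a point of $\Omega\cap\mathcal B$ meets
$\mathcal B$ in a disc. On a disc every smooth $(0,1)$-form is
$\bar\partial$-exact, so there $\alpha=\bar\partial\psi$. The function
$e^{-\psi}h$ is holomorphic on the disc and vanishes on a nonempty open
subset, so it is zero. These discs cover $\mathcal B$, and \eqref{null}
gives $\mathcal B\subset\Omega$. Thus $\Omega$ is closed as well as
open, and $f=\Id$ over $\mathcal U$. \qed

\medskip\noindent
This completes the proof of Theorem 1.

\head{Remark.} If the structures in Theorem 1\,E are required to differ
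as germs along the fibre over the given point, the first paragraph of
the proof of ii) suffices. If they need only differ somewhere over
$\mathcal U$, then $\mathcal U$ has to be connected. To see this, take a
conformally flat metric on $\R^4$ which is flat on a ball but has
$s\not\equiv0$. Any point has a neighbourhood made of two disjoint small
balls, the second of them flat. One can use $\JJ_\Id$ over the first and
an integrable $\JJ_\infty$ over the second.

\subsection*{F) Dimension $4n$}

Let $(M,g)$ be a connected quaternionic K\"ahler manifold of dimension
$4n$, with $n>1$. Its parallel rank $3$ bundle
$E\subset\bigwedge^2TM$ takes the place of $\bigwedge^+$ in the
definitions of $Z$ and $\JJ_f$. We use the following standard facts
\cite{Sal82}, \cite[Chapter 14]{Bes87}. The scalar curvature is
constant. The curvature operator takes values in
$\mathfrak{sp}(n)\oplus E$, where $\mathfrak{sp}(n)$ consists of the
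skew endomorphisms commuting with $E$. Its restriction $A$ to $E$ is
$c_ns\,\Id$, for a constant $c_n\ne0$.

\head{Theorem 2 \cite[Theorem 3]{Des08}.} {\it In this setting
$\JJ_\Id$ is integrable and $\JJ_\sigma$ is not. The structure
$\JJ_\infty$ is integrable exactly when $J_M$ is integrable and $s=0$.
If $J_M$ is parallel, then $s=0$ and every $\JJ_{\lambda\Id}$ is
integrable. Statements {\rm i)} and {\rm ii)} of Theorem E hold.}

\head{Proof.} The lemmas, and the proof of Proposition 1 as far as
\eqref{R}, do not use the dimension. A skew endomorphism is orthogonal
to $\bigwedge^2T_Q$ exactly when it preserves $T_Q$, and all elements of
$\mathfrak{sp}(n)$ do so. Writing a subscript $E$ for orthogonal
projection to $E$, we obtain
\[
\langle R\xi,\eta\rangle=\langle R\xi,\eta_E\rangle
=\langle A\xi_E,\eta_E\rangle
\qquad\text{for all }\xi\text{ and all }
\eta\in\textstyle\bigwedge^2T_Q .
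\]
Take a quaternionic basis $(I,J,K)$ of $E$ with $I=Q$. Both $I$ and
$J+iK$ preserve $T_Q$, and $J$ does not. So the projection of
$\bigwedge^2T_Q$ is the line $\C(J+iK)$. With this line as $L_Q$,
condition \eqref{R} is again (V), and Proposition 1 holds as stated. The
arguments of sections A to E now apply with $A=c_ns\,\Id$. In section D
the equality $A\,L_{J_M}=0$ forces $s=0$, and in section E the level
sets of $F$ have complex dimension $2n$. \qed

\begin{thebibliography}{ADM13}

\bibitem[ADM13]{ADM13} D.~Ali, J.~Davidov and O.~Mushkarov,
Compatible almost complex structures on twistor spaces and their
Gray--Hervella classes, arXiv:1307.0446.

\bibitem[AHS78]{AHS78} M.~F.~Atiyah, N.~J.~Hitchin and I.~M.~Singer,
Self-duality in four-dimensional Riemannian geometry,
{\it Proc. Roy. Soc. London Ser. A} 362 (1978), 425--461.

\bibitem[AS05]{AS05} R.~Albuquerque and I.~M.~C.~Salavessa,
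On the twistor space of pseudo-spheres, arXiv:math/0509442.

\bibitem[Bes87]{Bes87} A.~L.~Besse, {\it Einstein Manifolds},
Springer, 1987.

\bibitem[Des08]{Des08} G.~Deschamps,
Compatible complex structures on twistor spaces, arXiv:0810.1135.

\bibitem[Des11]{Des11} G.~Deschamps,
Compatible complex structures on twistor space,
{\it Ann. Inst. Fourier} 61 (2011), 2219--2248.

\bibitem[ES85]{ES85} J.~Eells and S.~Salamon,
Twistorial construction of harmonic maps of surfaces into
four-manifolds, {\it Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 12
(1985), 589--640.

\bibitem[FGP26]{FGP26} A.~Fino, G.~Grantcharov and
A.~Pipitone Federico, On a modification of the twistor space,
arXiv:2601.12372.

\bibitem[NN57]{NN57} A.~Newlander and L.~Nirenberg,
Complex analytic coordinates in almost complex manifolds,
{\it Ann. of Math.} 65 (1957), 391--404.

\bibitem[OR85]{OR85} N.~R.~O'Brian and J.~H.~Rawnsley, Twistor spaces,
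{\it Ann. Global Anal. Geom.} 3 (1985), 29--58.

\bibitem[Raw85]{Raw85} J.~H.~Rawnsley,
$f$-structures, $f$-twistor spaces and harmonic maps, in
{\it Geometry Seminar ``Luigi Bianchi'' II -- 1984},
Lecture Notes in Math. 1164, Springer, 1985.

\bibitem[Sal82]{Sal82} S.~Salamon, Quaternionic K\"ahler manifolds,
{\it Invent. Math.} 67 (1982), 143--171.

\bibitem[Sal85]{Sal85} S.~Salamon, Harmonic and holomorphic maps, in
{\it Geometry Seminar ``Luigi Bianchi'' II -- 1984},
Lecture Notes in Math. 1164, Springer, 1985.

\bibitem[Sal91]{Sal91} S.~Salamon, Special structures on four-manifolds,
{\it Riv. Mat. Univ. Parma} (4) 17* (1991), 109--123.

\end{thebibliography}

\end{document}
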